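\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Prop}{\mathsf{Prop}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{Local Computation Algorithms for Brooks' Theorem and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local computation algorithm (LCA) for coloring reports the color of a queried vertex after a few probes to the graph, and all of its answers agree with one proper coloring. For graphs of maximum degree $\Delta$, LCAs with polynomial dependence on $\Delta$ are known for $\Delta+1$ colors, where every partial coloring can be extended.

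We determine the probe complexity of coloring below this greedy bound, and we give a sublinear algorithm at the bound itself.
\begin{itemize}
\item For every $\Delta\ge3$ and every integer $q$ with $\Delta-\sqrt{\Delta}/\poly(\log n)\le q\le\Delta$, there is an LCA that $q$-colors every $q$-colorable graph with $\tO(\Delta^2)$ probes per query. The case $q=\Delta$ is a local version of Brooks' theorem.
\item There is an LCA for $(\Delta+1)$-coloring that makes $\tO(\sqrt n)$ probes on average over the vertices, however dense the graph is.
\end{itemize}
Both bounds are optimal up to polylogarithmic factors. The range of $q$ is nearly the largest possible, since $\Omega(n/\Delta)$ probes are needed once $2\le q\le\Delta-\sqrt{2\Delta}$.
\end{abstract}

\section{Introduction}
A graph of maximum degree $\Delta$ can be colored greedily with $\Delta+1$ colors. Brooks~\cite{Bro} showed that $\Delta$ colors suffice if $\Delta\ge3$ and the graph contains no $K_{\Delta+1}$. Molloy and Reed~\cite{MR} showed that, for large $\Delta$, the obstructions to $q$-colorability remain local until $q$ drops to about $\Delta-\sqrt\Delta$. Below that point the problem is NP-hard even for fixed $\Delta$~\cite{EHK}.

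\paragraph{Local computation of colorings}
An LCA~\cite{RTVX,ARVX} is asked for the color of a single vertex. It may probe the graph and read a shared random tape, but it remembers nothing from one query to the next. The question is how much of the graph it must see. For $\Delta+1$ colors, Chang et al.~\cite{CFGUZ} showed that $\Delta^{O(1)}\log n$ probes suffice. With fewer colors a partial coloring may have no extension, and a single missing edge may dictate which two vertices share a color.

\paragraph{Broader scope: LCAs for graphs of large degree}
In their study of spanners, Parter, Rubinfeld, Vakilian and Yodpinyanee~\cite{PRVY} set out two goals for the area. One is a polynomial dependence on $\Delta$ for the classical graph problems. The other is a probe complexity that stays sublinear in $n$ on dense graphs. They reached the second goal for $3$- and $5$-spanners, with later improvements in~\cite{ACLP}. Ghaffari~\cite{Gha} reached the first for maximal independent set (MIS), with a large exponent, and asked how small the exponent can be. When $\Delta$ is polynomial in $n$, the exponent decides whether an LCA reads less than the whole graph. This paper pursues both goals for coloring.

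\subsection{Additional related work: coloring in other models}
\paragraph{Distributed algorithms}
Distributed $\Delta$-coloring is studied in~\cite{GHKM,FHM}, and the Molloy--Reed range in~\cite{BE,FHJM}. The algorithm of Flin et al.~\cite{FHJM} takes $O(\log^*n)$ rounds when $\Delta\ge\log^{50}n$, so its direct simulation costs $\Delta^{O(\log^*n)}$ probes. For $q=\Delta$, distributed reductions can be combined with~\cite{Gha} to give a polynomial of large degree. Section~\ref{sec:small} carries this out, and it is used only when $\Delta$ is polylogarithmic.

\paragraph{Sublinear-time and streaming algorithms}
Assadi, Chen and Khanna~\cite{ACK} compute an entire $(\Delta+1)$-coloring with $\tO(n^{3/2})$ probes. They also prove that $\Omega(n^{3/2})$ probes are needed for a sufficiently large constant success probability. Their algorithm and the simpler one of Assadi and Yazdanyar~\cite{AY} both end with a global computation on a sparsified graph. Streaming algorithms are known for $\Delta$ colors~\cite{AKM} and for $\Delta-1$ colors~\cite{FH}.

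\subsection{Our results and techniques}
Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
&\bf Reference&\bf Number of colors $q$&\bf Probes\\\hline\hline
Prior work&\cite{CFGUZ,Gha}&$\Delta+1$&$\Delta^{O(1)}\log n$\\
&\cite{ACK}&$\Delta+1$&$\widetilde\Theta(n^{3/2})$ for the whole coloring\\
&\cite{FHJM}, simulated&down to about $\Delta-\sqrt\Delta$&$\Delta^{O(\log^*n)}$ if $\Delta\ge\log^{50}n$\\\hline
This work&Theorems~\ref{thm:main}, \ref{thm:lb}&$\Delta-\sqrt\Delta/\log^Cn\le q\le\Delta$&$\widetilde\Theta(\Delta^2)$\\
&Theorem~\ref{thm:avg}&$\Delta+1$&$\tO(\sqrt n)$ on average\\
&Theorem~\ref{thm:lb}&$2\le q\le\Delta-\sqrt{2\Delta}$&$\Omega(n/\Delta)$\\\hline
\end{tabular}
\caption{Probe complexity of coloring. The tilde hides a factor of $\poly(\log n)$.}\label{tab}
\end{table}

\subsubsection{LCA for at most $\Delta$ colors}
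\paragraph{The common approach and its shortcoming}
Following Reed~\cite{Reed}, one splits the graph into sparse vertices and almost-cliques of size about $\Delta$. Sparse vertices are easy to color, because a random trial repeats many colors in their neighborhoods. An almost-clique, in contrast, may need every one of the $q$ colors. Reading it costs about $\Delta^2$ probes, and even one of its vertices may be adjacent to $\Delta/\poly(\log n)$ other almost-cliques. A query can afford to read only polylogarithmically many of them.

\paragraph{Idea (I) -- Exact placement into blocks}
We cut the palette into blocks of polylogarithmic size and distribute each almost-clique over the blocks without exceeding any capacity. As with the bucketing of clusters in~\cite{PRVY}, a query then works inside one small piece. Hashing alone does not give an exact fit. We therefore give a few vertices long lists of possible blocks and place them last, in the spirit of~\cite{AY}.

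\paragraph{Idea (II) -- Offers}
Each vertex of an almost-clique \emph{offers} a few colors that are easy to compute, and it avoids the offers of its outside neighbors. This decouples the almost-cliques. Since there may be no spare color, we must also make sure that no color is lost to a whole block. The endangered colors are those of outside vertices with many neighbors in the almost-clique, and they get special protection.

\paragraph{Idea (III) -- Small groups give way to large ones}
An almost-clique with more than $q$ vertices must give a common color to certain independent sets, which we call groups; compare the contractions in~\cite{MR}. A neighbor cannot afford to find these groups. Let $k=\Delta-q$. We arrange that every group is either a pair whose possible colors are predictable, or has only $O((k+1)^2/i)$ outside neighbors, where $i$ is its rank by size. A group of rank $i$ then avoids all possible colors of the groups of rank at most $i$ in adjacent almost-cliques, without learning their members. This rules out about $k^2$ colors, which is why the method works until $k$ approaches $\sqrt\Delta$.

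\begin{theorem}[At most $\Delta$ colors]\label{thm:main}
There is a constant $C$ with the following property. For all integers $\Delta\ge3$ and $q$ with $\Delta-\sqrt\Delta/\log^Cn\le q\le\Delta$, there is an LCA that, with high probability, $q$-colors any $q$-colorable $n$-vertex graph of maximum degree at most $\Delta$. It makes $\tO(\Delta^2)$ \textsc{Neighbor} probes per query.
\end{theorem}

\subsubsection{LCA for $\Delta+1$ colors}
Even with $\Delta+1$ colors, some query may need $\Omega(\Delta)$ probes (see the end of Section~\ref{sec:lb}). To get below $n$ on dense graphs we average over the queried vertex, as in~\cite{YYI}.

\paragraph{Idea (IV) -- Short moves and early stopping}
We arrange the placement so that only an $\tO(2^{-i})$ fraction of the queries must inspect an interval of about $4^i$ blocks. Such an interval can be listed with $\tO(\Delta)$ \textsc{Neighbor} probes or with $\tO(4^in/\Delta)$ \textsc{Adjacency} probes. The smaller cost is at most the geometric mean $\tO(2^i\sqrt n)$.

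\begin{theorem}[$\Delta+1$ colors]\label{thm:avg}
There is an LCA that, with high probability, $(\Delta+1)$-colors any $n$-vertex graph of maximum degree at most $\Delta$ and has average probe complexity $\tO(\sqrt n)$.
\end{theorem}
Querying every vertex recovers the probe bound of~\cite{ACK}, so their lower bound shows that $\sqrt n$ is optimal.

\subsubsection{Lower bounds}
\begin{theorem}[Lower bounds]\label{thm:lb}
Consider an LCA that $q$-colors every $q$-colorable $n$-vertex graph of maximum degree at most $\Delta$ with probability at least $2/3$.
\begin{compactenum}[(i)]
\item If $3\le q\le\Delta$ and $n\ge2q+2$, its probe complexity is $\Omega(q^2)$.
\item If $2\le q\le\Delta-\sqrt{2\Delta}$ and $n\ge8\Delta$, its probe complexity is $\Omega(n/\Delta)$.
\end{compactenum}
\end{theorem}

\subsection{Discussion}
Saving almost $\sqrt\Delta$ colors over the greedy bound costs no more probes than saving one, up to polylogarithmic factors. The complexity for $\sqrt\Delta/\log^Cn<\Delta-q<\sqrt{2\Delta}$ is left open. The polylogarithmic factors are large and have not been optimized. Only probes are counted, not running time or random bits. In particular, a query may search exhaustively for a coloring of the part of the graph that it has read.

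\subsection{Model Definition and Preliminaries}
\paragraph{The model}
The input is a simple graph $G$ on $V=[n]$, and $n,\Delta,q$ are known. We write $N(v)$ for the neighborhood of $v$. A \textsc{Degree} probe returns $|N(v)|$. A \textsc{Neighbor} probe returns the $i$th neighbor of $v$ in an arbitrary fixed order, if there is one. An \textsc{Adjacency} probe says whether two vertices are adjacent. Unlike in~\cite{PRVY}, it does not return a list position.

The answer to a query depends only on the vertex, the input and the random tape. The LCA succeeds if its $n$ answers form a proper coloring with colors in $[q]$. Its \emph{probe complexity} is the maximum number of probes over the $n$ queries, and its \emph{average probe complexity} is the mean. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any chosen constant $c$. Our probe bounds hold w.h.p., and a query that exceeds a worst-case bound can be cut off.

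\begin{fact}[Ghaffari~\cite{Gha}]\label{fact:mis}
On graphs with $\poly(n)$ vertices and maximum degree $D$, there are LCAs for MIS and for $(\deg+1)$-list coloring that succeed w.h.p.\ with $\poly(D\log n)$ \textsc{Neighbor} probes.
\end{fact}

\paragraph{Parameters and concentration}
Assume $n$ is large. Let $L=\lceil C_0\log n\rceil$ for a large constant $C_0$, and put
\[\gamma=L^{-8},\qquad\eta=L^{-10},\qquad\eps=L^{-40},\qquad\zeta=L^{-50}.\]
We use the following bounds, often without comment. Let $X$ be a sum of independent or negatively associated variables in $[0,w]$, with $\mathbb EX\le\mu$. Then w.h.p.\ $X\le2\mu+Lw$, and if $\mu\ge Lw$ then also $|X-\mathbb EX|\le\sqrt{Lw\mu}$. A function of $m$ independent variables, each of which changes it by $O(1)$, is w.h.p.\ within $O(\sqrt{Lm})$ of its mean. Each bound fails with probability $e^{-\Omega(L)}$, and we apply them $\poly(n)$ times.

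\paragraph{Scans}
A set $A\subseteq V$ is \emph{public} if the tape determines it. A \emph{scan} of $(v,A)$ returns $N(v)\cap A$. It costs $\Delta$ \textsc{Neighbor} probes or $|A|$ \textsc{Adjacency} probes. A public set is \emph{thin} if, once the random partitions of the palette are fixed, it contains each vertex independently with probability $\tO(1/\Delta)$. W.h.p.\ a thin set has size $\tO(n/\Delta)$ and meets every neighborhood in $\tO(1)$ vertices.

A task is \emph{cheap} if it takes $\tO(1)$ scans of thin sets. It then costs $\tO(\Delta)$ \textsc{Neighbor} probes. With both kinds of probes it costs $\tO(\min\{\Delta,n/\Delta\})\le\tO(\sqrt n)$.

\paragraph{Paper organization}
Sections~\ref{sec:sparse} and~\ref{sec:blocks} develop the common tools. Sections~\ref{sec:main} and~\ref{sec:avg} prove the two upper bounds. In these four sections we assume
\begin{equation}\label{eq:range}
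\Delta\ge L^{300}\qquad\text{and}\qquad\Delta-\sqrt\Delta/L^5\le q\le\Delta+1.
\end{equation}
For smaller $\Delta$, Theorem~\ref{thm:avg} follows from Fact~\ref{fact:mis}. If we take $C=151$, the only case of Theorem~\ref{thm:main} outside~\eqref{eq:range} is $q=\Delta<L^{300}$, which is treated in Section~\ref{sec:small}. Section~\ref{sec:lb} proves the lower bounds. Each construction is first described globally. Every unspecified choice is the lexicographically first one, so all queries agree on it.

\section{LCA for the Sparse Vertices}\label{sec:sparse}
\subsection{Vertex classification}
We use a sampled variant of the decomposition in~\cite{Reed,HSS,ACK}. Put each vertex into $S$ independently with probability $p=L^{105}/\Delta$, and define
\[\omega(u,v)=\frac{|N(u)\cap N(v)\cap S|}{p\Delta},\quad
\rho(v)=\sum_{w\in N(v)}\frac{|N(w)\cap N(v)|}{\Delta^2},\quad
\hat\rho(v)=\sum_{w\in N(v)\cap S}\frac{\omega(w,v)}{p\Delta}.\]
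W.h.p., $\omega(u,v)$ is always within $\zeta/L^2$ of $|N(u)\cap N(v)|/\Delta$, and $\hat\rho(v)$ is within $3\zeta/L^2$ of $\rho(v)$.

A vertex $r$ is \emph{tight} if $\hat\rho(r)\ge1-\zeta$. A tight $r\in S$ is a \emph{leader} if no tight $r'\in S$ with $r'<r$ has $\omega(r,r')\ge1/2$. Its \emph{almost-clique} is $K_r=\{v:\omega(v,r)\ge1-\gamma\}$. A \emph{friend} of $K_r$ is a vertex $v\notin K_r$ with $\omega(v,r)\ge\eta$.

Vertices in almost-cliques are \emph{dense}, and the others are \emph{sparse}. For $v$ in an almost-clique $K$, its \emph{external neighbors} are its neighbors outside $K$. Its \emph{anti-neighbors} are the other vertices of $K$ that are not adjacent to it.

\begin{lemma}[Decomposition]\label{lem:dec}
W.h.p.\ the almost-cliques are disjoint, every sparse vertex $v$ has $\rho(v)\le1-\zeta/L$, and every almost-clique $K$ satisfies the following.
\begin{compactenum}[(i)]
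\item $\bigl||K|-q\bigr|\le\eps\Delta$, and at most $\eps\Delta^2$ edges leave $K$.
\item Each vertex of $K$ has at most $2\gamma\Delta$ external neighbors and at most $2\gamma\Delta$ anti-neighbors.
\item Each vertex outside $K$ has at least $\gamma\Delta/2$ non-neighbors in $K$. It has at least $\eta\Delta/2$ neighbors in $K$ if it is a friend, and at most $2\eta\Delta$ otherwise. Hence $K$ has at most $2\eps\Delta/\eta$ friends.
\end{compactenum}
\end{lemma}
\begin{proof}
A tight vertex $r$ has $\rho(r)\ge1-2\zeta$. Therefore $|N(r)|\ge(1-2\zeta)\Delta$ and
\begin{equation}\label{eq:tight}
\sum_{w\in N(r)}\bigl(\Delta-|N(w)\cap N(r)|\bigr)\le2\zeta\Delta^2.
\end{equation}
Let $r,r'$ be tight with $x\Delta$ common neighbors. Each common neighbor $w$ has $|N(w)\cap N(r)|+|N(w)\cap N(r')|\le(1+x)\Delta$. Adding~\eqref{eq:tight} for $r$ and $r'$ gives $x(1-x)\le4\zeta$, so $x\le8\zeta$ or $x\ge1-8\zeta$. Thus $\omega\ge1/2$ is an equivalence relation on tight vertices, and each class that meets $S$ has one leader. A vertex in two almost-cliques would have at least $2(1-2\gamma)\Delta-8\zeta\Delta>\Delta$ neighbors, which is impossible.

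Let $K=K_r$. Each vertex of $N(r)\setminus K$ contributes at least $\gamma\Delta/2$ to~\eqref{eq:tight}. Each vertex of $K\setminus N(r)$ receives at least $\Delta/2$ of the at most $2\zeta\Delta^2$ edges leaving $N(r)$. So $K$ and $N(r)$ differ in at most $8\zeta\Delta/\gamma\le\eps\Delta/L$ vertices. Together with~\eqref{eq:tight} and the accuracy of $\omega$, this gives (i)--(iii).

Finally, let $\zeta'=\zeta/L$ and suppose $\rho(v)>1-\zeta'$. By Markov's inequality, at least $\Delta/3$ neighbors $w$ of $v$ have $|N(w)\cap N(v)|\ge(1-2\zeta')\Delta$. Each has $\rho(w)\ge\rho(v)-4\zeta'$ and so is tight. W.h.p.\ one of them lies in $S$. The leader $r$ of its class has $|N(v)\cap N(r)|\ge(1-9\zeta)\Delta$, so $v\in K_r$.
\end{proof}

\begin{observation}\label{obs:list}
Finding the leaders of all almost-cliques that contain $v$ or have $v$ as a friend is cheap. Given a leader $r$ and a public set $A$, the members and friends of $K_r$ in $A$ can be listed with $\tO(1)$ scans of $S$ and $A$.
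\end{observation}
Indeed, $\omega$ and $\hat\rho$ are computed by scanning $S$, and every $r\in S$ with $\omega(v,r)>0$ is reached from $v$ by two rounds of such scans. For the second claim, scan $(w,A)$ for each $w\in N(r)\cap S$. The number of scans that return $v$ is $p\Delta\,\omega(v,r)$.

\subsection{Coloring the sparse vertices}
We combine a random color trial~\cite{MR,EPS} with the random partitioning of~\cite{CFGUZ}. Later arguments need each vertex to have far fewer than $1/\eps$ possible colors on average, which is the reason for using several stages. Separating the friends of an almost-clique by extra edges is an idea from~\cite{MR}.

\begin{lemma}[Sparse coloring]\label{lem:sparse}
W.h.p.\ there is a proper $q$-coloring $\varphi$ of the sparse vertices such that:
\begin{compactenum}[(i)]
\item the sparse friends of any one almost-clique have distinct colors;
\item $\varphi(v)$ lies in a public list $\Psi(v)$, where, given the partitions of the palette, the lists are independent and $\Pr[c\in\Psi(v)]\le L^{23}/\Delta$ for every color $c$;
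\item computing $\varphi(v)$ is cheap.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $G^+$ be the subgraph induced by the sparse vertices, with an edge added between any two friends of the same almost-clique. A sparse vertex is \emph{plain} if it is a friend of no almost-clique. Every vertex draws a class in $\{1,\dots,52\}$, with $\Pr[\text{class}>i]=L^{-i}$ for $i<52$.

In stage $0$, each plain vertex of class $1$ tries a uniform color and keeps it if no neighbor tries it. Stage $i$, for $1\le i\le52$, colors the remaining plain vertices of class $i$. Stage $53$ colors the other sparse vertices. In stage $i\ge1$, all vertices and all colors are thrown independently and uniformly into $m_i$ parts, where $m_i=\lfloor\Delta/L^{i+3}\rfloor$ for $i\le52$ and $m_{53}=\lfloor\Delta/L^{22}\rfloor$. A vertex may use the colors of its part that do not yet appear on its $G^+$-neighbors. We show that this is a $(\deg+1)$-list coloring instance, and solve it by Fact~\ref{fact:mis}.

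\paragraph{Surplus}
The \emph{surplus} of $v$ at the start of its stage is the number of colors absent from its $G^+$-neighbors, minus the number of its $G^+$-neighbors in that stage. We claim that it is at least $L^{-i}\Delta/4$ in stage $i\le52$, and at least $\eta\Delta/5$ in stage $53$.

For $i<52$ this holds because at most $(1-L^{-i}/2)\Delta$ neighbors have class at most $i$. In stage $53$, a friend of $f\ge1$ almost-cliques has $G^+$-degree at most $\Delta-f\eta\Delta/2+2f\eps\Delta/\eta\le(1-\eta/4)\Delta$.

For $i=52$, let $U$ be the set of plain neighbors of $v$, and recall $\zeta'=L^{-51}$. The claim is clear if $|U|\le(1-\zeta'/4)\Delta$. Otherwise $\rho(v)\le1-\zeta'$ implies that $U$ contains at least $\zeta'\Delta^2/5$ non-adjacent pairs. Call a color promising if exactly two vertices of $U$ try it and they are non-adjacent. Each color is promising with probability at least $\zeta'/20$. By bounded differences, w.h.p.\ at least $\zeta'\Delta/25$ colors are promising.

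Given the trials in $U$, both vertices keep a promising color with probability at least $(1-1/q)^{2\Delta}\ge1/8$. These events are negatively associated, since they are decreasing functions of disjoint sets of balls-and-bins indicators~\cite{DR}. So at least $\zeta'\Delta/400$ colors appear twice in $U$. The claim follows because $q\ge\Delta-\sqrt\Delta$.

\paragraph{The parts}
In stage $i\le52$ a vertex has $d\le2L^{1-i}\Delta$ neighbors in its stage. Fix $d+\lceil L^{-i}\Delta/4\rceil$ of its available colors. The numbers of these colors and of these neighbors in its part have means at most $4L^4$, and the means differ by at least $L^3/4$. Each number deviates by at most $2L^{2.5}$. In stage $53$ the means are at most $2L^{22}$ and differ by at least $L^{12}/5$, while the deviations are at most $2L^{11.5}$. Thus every vertex has more available colors than neighbors in its part.

\paragraph{Lists and probes}
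Let $\Psi(v)$ contain the trial color of $v$, the colors of its part in the stage given by its class, and the colors of its part in stage $53$. Draw these for every vertex, whether they are used or not. Then
\[\Pr[c\in\Psi(v)]\le\frac1q+\sum_{i\le52}\frac{L^{1-i}}{m_i}+\frac1{m_{53}}\le\frac{L^{23}}\Delta,\]
and w.h.p.\ $|\Psi(v)|=\tO(1)$. The sets $\{u:c\in\Psi(u)\}$ are thin. By Observation~\ref{obs:list}, it is therefore cheap to find the $\tO(1)$ neighbors of $v$ in $G^+$ whose lists meet $\Psi(v)$. No other vertex can conflict with $v$. Each stage makes $\tO(1)$ calls to the earlier ones, and the number of stages is constant.
\end{proof}

\section{Coloring an Almost-Clique Block by Block}\label{sec:blocks}
\subsection{Placement into blocks}
Let $B$ be the power of two with $b:=q/B\in[L^{100},2L^{100})$. Order the colors uniformly at random, and let the \emph{block} $P_j$ consist of positions $\lfloor(j-1)b\rfloor+1,\dots,\lfloor jb\rfloor$. Define $t$ by $W:=2^{-t}q\in(L^3/2,L^3]$.

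For $0\le i\le t$, split $[B]$ into consecutive \emph{$i$-intervals} of equal length. This length is the least power of two that is at least $\max\{1,4^iL^2/b\}$, or $B$ if that is smaller. The partitions are nested. The $0$- and $1$-intervals are single blocks, and the $t$-interval is $[B]$. An interval $I$ has capacity $\kappa(I)=\sum_{j\in I}|P_j|$.

\paragraph{Random data}
Independently of Section~\ref{sec:sparse}, every vertex $u$ draws:
\begin{compactitem}
\item a uniform \emph{home color} $g(u)$, whose block is its \emph{home} $h(u)$;
\item a \emph{level} $\lambda(u)\in\{0,\dots,t\}$ with $\Pr[\lambda(u)\ge i]=2^{-i}$, where level $t$ is called \emph{wild};
\item for each $i\le\lambda(u)$, an \emph{$i$-list} of $2^iL$ independent uniform blocks from the $i$-interval of its home;
\item a sequence of $2^tL^4$ independent uniform colors, whose first $2^{\lambda(u)}L^4$ entries are its \emph{wish list}.
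\end{compactitem}
Wish lists are needed only in Section~\ref{sec:avg}. If $u$ is wild, let $\Reach(u)=[B]$. Otherwise let $\Reach(u)$ consist of the blocks on its $i$-lists and the blocks that meet its wish list. Since $t+1\le L/10$, summing over the levels gives
\begin{equation}\label{eq:reach}
\Pr[j\in\Reach(u)]\le L^5/B,\qquad\Pr[c=g(u)\text{ or $c$ is on the wish list of }u]\le L^5/q.
\end{equation}

\paragraph{Items}
Fix an almost-clique $K$. Some disjoint independent sets of $K$, covering at most $2\eps\Delta$ vertices, may be declared \emph{groups}. They must be chosen independently of the randomness of this section. The \emph{items} of $K$ are its groups and its remaining, \emph{single}, vertices. A group has level $0$ and a home. The homes of all items must be independent and distributed like $h(u)$.

Let $M$ be the number of items, and let $\sigma=1-M/q$, so that $|\sigma|\le4\eps$. Let $M(I)$ count the items with home in $I$. Put $\hat\sigma_i=1-M(I)/\kappa(I)$, where $I$ is the first $i$-interval. The \emph{stopping level} $s$ is the least $i<t$ with $|\hat\sigma_i|\ge2^{-i}/100$, or $t$ if there is none.

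\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Placement of $K$.} Block $j$ has $|P_j|$ places. Process the items by increasing level. An item of level $i<s$ enters the first non-full block on its $i$-list. For the items of level at least $s$ there are three cases.
\begin{compactitem}
\item \emph{Underfull} ($s<t$, $\hat\sigma_s>0$): each enters the first non-full block on its $s$-list.
\item \emph{Overfull} ($s<t$, $\hat\sigma_s<0$): all are left out.
\item \emph{Critical} ($s=t$): exactly $\max\{0,M-q\}$ of them are left out, as specified in Section~\ref{sec:avg}. The others take the empty places in order.
\end{compactitem}
\end{minipage}}

\begin{lemma}[Placement]\label{lem:place}
W.h.p.\ the following hold.
\begin{compactenum}[(i)]
\item We have $s\ge2$, and $|\sigma|\le2^{-i}/90$ for all $i<s$. If $s<t$, then $|\sigma|\ge2^{-s}/120$ and $\sigma$ has the sign of $\hat\sigma_s$.
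\item Every item that consults a list finds a non-full block. Items of levels $0$ and $1$ are placed at home.
\item For $i<s$, at most $2^{1-i}q$ places are empty after level $i$ has been processed.
\end{compactenum}
\end{lemma}
\begin{proof}
Let $i<t$ and let $I$ be an $i$-interval. Either $I=[B]$, in which case $M(I)=M$, or $\kappa(I)\ge4^iL^2-1$. In both cases, w.h.p.,
\[|M(I)-(1-\sigma)\kappa(I)|\le2^{-i}\kappa(I)/1000.\]
This gives (i). The number of items with home in $I$ and level above $i$ has mean $(1\pm4\eps)2^{-i-1}\kappa(I)=\Omega(L^2)$. So w.h.p.\ it lies between $2^{-i}\kappa(I)/3$ and $2^{-i}\kappa(I)$.

Fix homes and levels with these properties. Suppose an item consults its $i$-list, drawn from $I$. Every earlier item has stayed in the $i$-interval of its home. If $i<s$, at least $(\frac13-\frac1{90}-\frac1{1000})2^{-i}\kappa(I)$ places in $I$ are therefore empty. If $i=s$ in the underfull case, at least $(\frac1{120}-\frac1{1000})2^{-i}\kappa(I)$ are empty. Either way, at least a $2^{-i}/200$ fraction of the blocks in $I$ are non-full. The list is independent of the earlier steps, so it misses all of them with probability at most $e^{-L/200}$. This proves (ii). For (iii), the number of empty places is $\sigma q$ plus the number of items of level above $i$.
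\end{proof}

\subsection{Offers and blocked cells}
A color is \emph{heavy} for $K$ if a sparse friend of $K$ has it, and \emph{light} otherwise. View $K\times[q]$ as a matrix whose rows are vertices and whose columns are colors. Draw independent uniform numbers $\xi(v,c)\in[0,1]$. The cell $(v,c)$ is \emph{sampled} if $c$ is light and $\xi(v,c)\le L/b$, or if $c$ is heavy and $\xi(v,c)\le L/(\gamma b)$.

Each dense vertex $u$ will have a set $\Prop(u)$ of at most $L$ \emph{proposals}, taken from its wish list and its home color. The only randomness of this section on which it may depend is that of the block partition and of the homes, levels and wish lists in the almost-clique of $u$. We say that $u$ \emph{offers} $c$ if $c\in\Prop(u)$, or if $(u,c)$ is sampled and the block of $c$ is in $\Reach(u)$. A cell $(v,c)$ is \emph{blocked} if at least one of the following holds:
\begin{compactenum}[(B1)]
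\item a sparse neighbor of $v$ has color $c$;
\item $v$ is a friend of an almost-clique for which $c$ is heavy;
\item a dense external neighbor $u$ of $v$ offers $c$, and (B2) does not apply to $(u,c)$.
\end{compactenum}
A color $c$ is \emph{legal} for $v$ if $v$ offers it and $(v,c)$ is unblocked. A legal color conflicts neither with $\varphi$ nor with a legal color of an external neighbor. The blocked cells of $K$ are independent of all data drawn in this section by the vertices of $K$.

\begin{lemma}[Blocked cells]\label{lem:blocked}
W.h.p.\ the following hold for every almost-clique $K$.
\begin{compactenum}[(i)]
\item Each block has at most $L^{-29}b$ heavy colors, and each row has at most $b/L$ blocked cells in each block. If $X$ is a set of at most $4\gamma\Delta$ vertices chosen independently of this section, then at most $b/(2L)$ colors of each block are used under $\varphi$ or offered by vertices of $X$.
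\item A light column has at most $3L\gamma\Delta$ blocked cells. A heavy column has at least $\gamma\Delta/4$ unblocked cells.
\item Testing whether $(v,c)$ is sampled or blocked is cheap, apart from $\tO(1)$ tests ``$c\in\Prop(u)$'' for neighbors $u$ of $v$.
\end{compactenum}
\end{lemma}
\begin{proof}
\textbf{(i) Rows.} There are at most $2L^{-30}\Delta$ heavy colors, and the blocks are independent of $\varphi$. This gives the first claim. It also shows that $X$ uses at most $9\gamma b$ colors of each block under $\varphi$.

Within one block, a vertex has at most $4L$ sampled light cells and $2L$ sampled heavy cells, so it offers at most $7L$ colors. By~\eqref{eq:reach}, at most $9\gamma L^5b$ vertices of $X$ can reach a given block. Together they offer at most $63b/L^2$ of its colors, which proves the claim about $X$. Taking $X$ to be the external neighbors of $v$ bounds (B1) and (B3). Finally, $v$ is a friend of at most $2/\eta$ almost-cliques, so (B2) blocks at most $2L^{-19}b$ cells per block.

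\textbf{(ii) Columns.} Let $A_c$ be the set of vertices $u$ for which one of the following holds: $c\in\Psi(u)$; $c$ is the home color of $u$ or is on its wish list; or $u$ can reach the block of $c$ and $\xi(u,c)\le L/(\gamma b)$. This set is thin, with inclusion probability at most $2L^{23}/\Delta$. It contains every vertex that has color $c$ under $\varphi$ or offers $c$.

Let $Y\subseteq V\setminus K$ be determined by the decomposition. Its vertices block at most $\sum_{u\in Y\cap A_c}|N(u)\cap K|$ cells of column $c$. By Lemma~\ref{lem:dec}(i), this sum has mean at most $2L^{-17}\Delta$. For the non-friends of $K$, each term is at most $2\eta\Delta$, so the sum is at most $3\gamma\Delta/L$. For the dense friends, each term is at most $2\gamma\Delta$, so the sum is at most $4L^{-17}\Delta+2L\gamma\Delta$. Rule (B2) affects only vertices with at least $\eta\Delta/2$ external neighbors, and $K$ has at most $2\eps\Delta/\eta$ of these.

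If $c$ is light, no sparse friend has color $c$, and the three bounds add up to at most $3L\gamma\Delta$. If $c$ is heavy, exactly one sparse friend has color $c$, and it misses at least $\gamma\Delta/2$ vertices of $K$. Dense friends block nothing in this column, by the exception in (B3). At least $\gamma\Delta/2-3\gamma\Delta/L-2\eps\Delta/\eta\ge\gamma\Delta/4$ cells remain.

\textbf{(iii) Probes.} To decide whether $c$ is heavy for an almost-clique, list its friends in $A_c$ and evaluate $\varphi$ on the sparse ones. This also handles (B2). For (B1) and (B3), scan $(v,A_c)$ and examine the $\tO(1)$ vertices returned.
\end{proof}

\subsection{Coloring one block}
\begin{lemma}[Block coloring]\label{lem:match}
Let $Q$ be the set of single vertices of $K$ placed in block $j$, possibly with some vertices of level $1$ removed. Let $P\subseteq P_j$ satisfy $|P|\ge\max\{|Q|,0.9b\}$. Suppose $Q$ and $P$ are chosen without reading $\xi(v,\cdot)$ for $v\in K$. Then w.h.p.\ the vertices of $Q$ can be given distinct legal colors from $P$.
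\end{lemma}
\begin{proof}
Fix the blocked cells of $K$, and then draw the homes, levels and lists in $K$. Every vertex of $Q$ can reach $j$. By~\eqref{eq:reach} and Lemma~\ref{lem:blocked}(ii), a light column has at most $6L^6\gamma\Delta/B+L\le b/10$ blocked cells in $Q$. The set $Q$ contains every single vertex of level $0$ with home $j$. In a heavy column, the expected number of such vertices with an unblocked cell is at least $\gamma b/9$, so w.h.p.\ there are at least $\gamma b/20$.

Now reveal $\xi$ on $K$, and match the heavy colors of $P$ one at a time. Each has at least $\gamma b/20-L^{-29}b\ge\gamma b/30$ unblocked cells in unused rows. One of them is sampled, except with probability $e^{-L/30}$.

Add dummy rows, unblocked and sampled at rate $L/b$, so that the remaining matrix is $m\times m$. Then $m\ge0.8b$, and each row and column has at most $m/8$ blocked cells. If the sampled unblocked cells contain no perfect matching, Hall's theorem gives a submatrix that contains none of them and has side lengths $x$ and $m+1-x$, for some $1\le x\le(m+1)/2$. Such a submatrix has at least $3xm/8\ge0.3xb$ unblocked cells. There are at most $2m^{2x}$ choices for it, so the failure probability is at most $\sum_{x\ge1}2m^{2x}e^{-0.3xL}$.
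\end{proof}

\section{LCA for at Most $\Delta$ Colors}\label{sec:main}
In this section $k=\Delta-q\ge0$, the graph is $q$-colorable, and all sets $\Prop(u)$ are empty. For an almost-clique $K$, put $a=|K|-q$. If $v\in K$ has $a_v$ anti-neighbors and $e_v$ external neighbors, then $|K|-1-a_v+e_v\le\Delta$, that is,
\begin{equation}\label{eq:ext}
e_v\le a_v+k+1-a.
\end{equation}

\subsection{Forming the groups}
Every dense vertex with $a_v\ge1$ draws $L$ independent uniform anti-neighbors, called its \emph{nominees}. A group $U$ \emph{saves} $|U|-1$ colors. If $a\le0$ we form no groups.

\begin{lemma}[Groups]\label{lem:groups}
Suppose $a\ge1$. From $G[K]$ and the nominees one can, w.h.p., find disjoint independent sets of size at least two that save exactly $a$ colors in total. Each is of one of two kinds:
\begin{compactenum}[(i)]
\item a \emph{pair} $(x,z)$, where $z$ is a nominee of $x$;
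\item a \emph{clump}. The clumps are numbered so that the $i$th has at most $\gamma\Delta/i$ neighbors outside $K$.
\end{compactenum}
\end{lemma}
\begin{proof}
Groups that save at most $a$ colors cover at most $2a$ vertices. Call a vertex \emph{used} if it lies in a current group. If at least half of the anti-neighbors of $x$ are unused and its nominees have not been examined, then one of its nominees is unused with probability at least $1-2^{-L}$.

Suppose first that $a>2k+2$. By~\eqref{eq:ext}, every $v\in K$ has $a_v\ge a/2$. We form $a$ pairs, one at a time. By Lemma~\ref{lem:dec}(ii), at most $2a\cdot2\gamma\Delta/(a/4)=16\gamma\Delta$ vertices have more than half of their anti-neighbors used. Since $a\le\eps\Delta$, some unused vertex $x$ is not among them. Pair it with an unused nominee.

Suppose now that $a\le2k+2$. The classes of a $q$-coloring of $G[K]$ save at least $a$ colors. Delete vertices from them until they save exactly $a$, and discard singletons. These sets are the initial clumps. While a clump contains a vertex $x$ with $a_x\ge4a$, remove $x$ from it and pair $x$ with an unused nominee. Discard the clump if it becomes a singleton. Each step preserves the total saving and shrinks the clumps.

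At the end, \eqref{eq:ext} shows that each vertex of a clump has $e_v\le3a+k+1\le7(k+1)$. Number the clumps by decreasing size. The $i$th has at most $2a/i\le4(k+1)/i$ vertices, and hence at most $28(k+1)^2/i$ neighbors outside $K$. By~\eqref{eq:range}, this is at most $\gamma\Delta/i$.
\end{proof}

\subsection{Coloring the groups}
For each vertex $r$ and each $i\le\Delta$, draw a fresh home $h(r,i)$ as the block of a uniform color. Draw a \emph{palette} $\Pi(r,i)$ of $L$ independent uniform colors from that block. Likewise, each vertex $z$ draws a palette $\Pi(z)$ of $L$ colors from its home block.

A pair $(x,z)$ gets the home $h(z)$ and the palette $\Pi(z)$. The $i$th clump of $K_r$ gets $h(r,i)$ and $\Pi(r,i)$. The items satisfy the requirements of Section~\ref{sec:blocks}, and there are at most $q$ of them. By Lemma~\ref{lem:place}, all of them are placed, and every group is placed at home.

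\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Coloring block $j$ of $K$.} Process its groups in order. Let $X$ be the set of neighbors of the current group outside $K$. The group takes the first color of its palette that is not forbidden by the following rules.
\begin{compactenum}[(F1)]
\item It was taken by an earlier group of this block.
\item It is the color of a sparse vertex of $X$, or is offered by a dense vertex of $X$.
\item It lies in $\Pi(u)$, where $u$ is a dense vertex of $X$ or a nominee of one.
\item The group is the $i$th clump, and the color lies in $\Pi(r',i')$, where $i'\le i$ and $K_{r'}$ meets $X$.
\end{compactenum}
Then give the single vertices of the block distinct legal colors from the rest of $P_j$.
\end{minipage}}

\begin{proof}[Proof of Theorem~\ref{thm:main} under~\eqref{eq:range}]
\textbf{(i) Existence.} We have $|X|\le4\gamma\Delta$. There are at most $\eps\Delta$ groups, so w.h.p.\ at most $5\eps b$ have any given home. This bounds (F1), and Lemma~\ref{lem:blocked}(i) bounds (F2). Rule (F3) involves at most $4(L+1)\gamma\Delta$ palettes, and (F4) at most $i\cdot\gamma\Delta/i$. Their homes are independent, so $O(L\gamma b)$ of them lie in any given block. They forbid $O(L^2\gamma b)$ colors there.

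In total, fewer than half of the colors of $P_j$ are forbidden. Given the homes, the forbidden set is independent of the group's own palette, because (F3) and (F4) involve only palettes of other almost-cliques. So the group fails with probability at most $2^{-L}$.

Each group uses one place and one color, and its choice does not read $\xi(v,\cdot)$ for $v\in K$. Lemma~\ref{lem:match} therefore colors the single vertices.

\textbf{(ii) Properness.} Groups are independent sets, and different items of one almost-clique get different colors. Edges with a sparse endpoint are handled by Lemma~\ref{lem:sparse}, (B1) and (F2). Consider an edge between two almost-cliques.
\begin{compactitem}
\item If both ends are single, both colors are legal, so they differ.
\item If one end is single and the other is in a group, the group avoids the color of the single vertex by (F2).
\item If both ends are in groups and one group is a pair, the other group avoids the palette of the pair by (F3).
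\item If both ends are in clumps, the one with the larger number avoids the palette of the other by (F4). For equal numbers, both do.
\end{compactitem}

\textbf{(iii) Probes.} A query at a sparse vertex is cheap. For a dense vertex $v$, list its almost-clique $K$ by Observation~\ref{obs:list} with $A=V$. Read the neighbor lists of all vertices of $K$, using $O(\Delta^2)$ probes. The groups and the placement then need no further probes.

Only the block that holds the item of $v$ has to be colored. It has $\tO(1)$ items and colors, and its cells are cheap to test. The sets $X$ of its groups contain $\tO(\Delta)$ vertices in total. For each such vertex we need either its color under $\varphi$, or its leader, its offers in $P_j$ and its nominees. The nominees are found by reading its neighbor list and listing the vertex set of its almost-clique. All of this takes $\tO(\Delta)$ \textsc{Neighbor} probes per vertex, and $\tO(\Delta^2)$ in total.
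\end{proof}

\section{LCA for $\Delta+1$ Colors}\label{sec:avg}
Now $q=\Delta+1$ and there are no groups. With $a=|K|-q$, inequality~\eqref{eq:ext} holds with $k=-1$ and gives $a_v\ge a$ for every $v\in K$. Each vertex left out by the placement will share a color with an anti-neighbor. This is a local form of the pairing of non-adjacent vertices in~\cite{ACK}.

\subsection{Coloring the vertices that are left out}
A vertex $z$ of level $1$ is an \emph{anchor}, and we set $\Prop(z)=\{g(z)\}$. Let $H(x)$ be the set of home colors of the anchors among the anti-neighbors of $x$. A \emph{hit} of $x$ is an entry of its wish list that lies in $H(x)$. For $\lambda(x)\ge2$, let $\Prop(x)$ consist of the first $L$ hits, or of all hits if there are fewer. Vertices of level $0$ have no proposals.

A color $c\in H(x)$ is \emph{good} for $x$ if $(x,c)$ is unblocked and $(z,c)$ is unblocked for some anchor anti-neighbor $z$ with $g(z)=c$. If $x$ \emph{takes} a good proposal $c$, then $x$ and the first such $z$ both get color $c$, which is legal for both.

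In the overfull case, each vertex that is left out takes its first good proposal that is proposed by no other vertex of $K$ of level at least $2$. In the critical case with $a\ge1$, we choose $a$ wild vertices together with distinct good proposals. These vertices are the ones left out, and they take those proposals.

\begin{lemma}\label{lem:merge}
W.h.p.\ these choices exist, and at most $b/20$ colors of each block are taken.
\end{lemma}
\begin{proof}
Fix the blocked cells of $K$. Each row has at most $q/L$ of them. W.h.p.\ each color is the home color of at most $2L$ vertices of $K$, and so lies in $H(x)$ for at most $4L\gamma\Delta$ vertices $x$.

Given the home colors and the set of anchors, the sets $\Prop(x)$ of non-anchors are independent. By~\eqref{eq:reach}, each color is proposed by at most $4L\gamma\Delta\cdot2L^5/q\le9/L^2$ non-anchors in expectation. Thus, for any set $H$ of colors fixed by this conditioning, w.h.p.
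\begin{equation}\label{eq:few}
\text{at most $18|H|/L^2+L^2$ colors of $H$ are proposed by non-anchors of $K$.}
\end{equation}
The choice $H=P_j$ proves the last claim.

\paragraph{The overfull case}
By Lemma~\ref{lem:place}(i), a vertex $x$ that is left out has $\lambda(x)\ge2$, $a_x\ge L^3/120$ and $2^{\lambda(x)}a_x\ge q/120$. We show that every $x$ with these properties succeeds w.h.p.

With probability at least $1/5$, a given anti-neighbor $z$ of $x$ is an anchor whose home color is unblocked in rows $x$ and $z$ and differs from the home colors of the other anti-neighbors. By bounded differences, at least $a_x/6$ colors are good for $x$. By~\eqref{eq:few} with $H=H(x)$, at most $a_x/12$ of them are proposed by other non-anchors. Since $|H(x)|\le a_x$, at least a twelfth of $H(x)$ is suitable.

Now reveal the wish list of $x$. It has at least $L^4/720$ hits in expectation, and so at least $L$ w.h.p. The hits are independent and uniform in $H(x)$, so w.h.p.\ one of the first $L$ is suitable.

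\paragraph{The critical case}
Here $1\le a\le W/45$ by Lemma~\ref{lem:place}(i). Call $x\in K$ \emph{lucky} if it is not an anchor, $H(x)$ is nonempty, and at least half of $H(x)$ is good for $x$. Since $a_x\ge1$, the first two conditions hold with probability at least $3/16$. Given the anchors, the home color of an anchor anti-neighbor is blocked in one of the two rows, or repeated among the anti-neighbors, with probability at most $3/L$. By Markov's inequality, $x$ is lucky with probability at least $\frac3{16}(1-6/L)\ge1/6$.

We use the following tail bound~\cite{GLSS}. Suppose $m$ indicators are functions of independent variables, each of which influences at most $D$ of them. Then their sum falls $\delta m$ below its mean with probability at most $e^{-2\delta^2m/D}$. Here $m=|K|$ and $D\le2\gamma\Delta+1$, so w.h.p.\ at least $q/7$ vertices are lucky.

Reveal the full color sequences, which have length at least $qL$. W.h.p.\ each lucky $x$ would, if wild, have at least $L/2$ hits and a good proposal $c(x)$. Partition the lucky vertices by $c(x)$. Each class has at most $4L\gamma\Delta=O(2^t/L^4)$ members. Each non-anchor is wild independently with probability $\frac43 2^{-t}$, so a class of size $y$ contains a wild vertex with probability at least $y2^{-t}$. In expectation at least $W/7$ classes contain one, and w.h.p.\ at least $W/10\ge a$ do.
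\end{proof}

Different taken colors belong to different anchors, and each of these anchors was placed in the block of its color. Remove the taken colors and their anchors from each block. Lemma~\ref{lem:match} then colors the rest. All colors are legal, and two vertices of $K$ share a color only if they are anti-neighbors. So the coloring is proper.

\subsection{The local algorithm and its probe complexity}
The vertices with home in a given $i$-interval form a public set of size $\tO(4^in/\Delta)$. By Observation~\ref{obs:list}, listing those in $K$ costs
\begin{equation}\label{eq:cost}
\tO(\min\{\Delta,4^in/\Delta\})\le\tO(2^i\sqrt n)
\end{equation}
probes. At the same cost we can decide whether $s\le i$, and find $s$ if so.

\paragraph{Proposals}
To compute $\Prop(x)$, test the entries of the wish list in order until $L$ hits are found or the list ends. Each test is cheap, because $g^{-1}(c)$ is thin. To test whether $c\in\Prop(x)$, first check that $c$ is a hit, and compute $\Prop(x)$ only if it is.

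\paragraph{The procedure $\textsc{Fate}(x)$}
This returns the block in which $x$ is placed, or the color that it takes and its anchor. Simulate the placement up to $x$ inside the $\min\{\lambda(x),s\}$-interval of its home. If $x$ is left out in the overfull case, test its proposals for goodness and for competitors. If $x$ is wild in the critical case, first compute and test the proposals of all $\tO(1)$ wild vertices of $K$.

\paragraph{The procedure $\textsc{Block}(K,j)$}
This returns the vertices placed in block $j$. In round $i=0,1,\dots$, list the vertices of $K$ with home in the $i$-interval containing $j$. If $i<s$, simulate the levels up to $i$, and stop if block $j$ is full. If $i=s$, finish the simulation in this interval and stop. When $i=s=t$, this uses $\textsc{Fate}$ on the wild vertices.

\paragraph{The final LCA}
A sparse vertex $v$ returns $\varphi(v)$. A dense vertex runs $\textsc{Fate}(v)$ and, if it is left out, returns the color that it takes. Otherwise it runs $\textsc{Block}(K,j)$ for its block $j$. For each $c\in P_j$, it lists the $\tO(1)$ vertices $x\in K$ of level at least $2$ that have $c$ on their wish lists, and runs $\textsc{Fate}(x)$ if $c\in\Prop(x)$. Finally, it tests all cells of the block and computes the coloring of Lemma~\ref{lem:match}.

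\begin{proof}[Proof of Theorem~\ref{thm:avg}]
We bound the total cost of all $n$ queries.

\textbf{(i) Number of calls.} A block holds $\tO(1)$ vertices, so each $\textsc{Block}(K,j)$ is called $\tO(1)$ times. By Lemma~\ref{lem:place}(iii), only $O(2^{-i}\Delta)$ blocks of $K$ reach round $i$. In particular, only $\tO(1)$ reach round $t$.

The procedure $\textsc{Fate}(x)$ is called by the query at $x$, by queries in the at most $L$ blocks containing its proposals, and from round $t$. So it too is called $\tO(1)$ times.

A cell $(v,c)$ is tested only by queries in the block of $c$, or when $c$ is examined as a proposal of some vertex of the same almost-clique. There are $\tO(1)$ such occasions, and in each of them $v$ can reach the block of $c$. A vertex $u$ has $\tO(1)$ neighbors that can reach a given block. Hence each test ``$c\in\Prop(u)$'' is made $\tO(1)$ times through Lemma~\ref{lem:blocked}(iii). It is made $\tO(1)$ further times from within the almost-clique of $u$. Consequently, if $u$ has $y$ hits, then $\Prop(u)$ is computed $\tO(1+y)$ times.

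\textbf{(ii) Cost of the calls.} Let the wish list of $u$ have length $m$, and let $\pi=|H(u)|/q$. W.h.p.\ $y\le2\pi m+L$, and one computation of $\Prop(u)$ tests at most $\min\{m,4L/\pi\}$ entries. All computations of $\Prop(u)$ together thus test $\tO(m)$ entries and cost $\tO(2^{\lambda(u)}\sqrt n)$ probes. By~\eqref{eq:cost}, the other work in the calls to $\textsc{Fate}(u)$ obeys the same bound. W.h.p.\ $\sum_u2^{\lambda(u)}=\tO(n)$, so these costs sum to $\tO(n^{3/2})$.

The listings in $\textsc{Block}$ cost $\sum_i\tO(2^{-i}\Delta\cdot2^i\sqrt n)=\tO(\Delta\sqrt n)$ per almost-clique, and there are at most $2n/\Delta$ almost-cliques. All remaining work is cheap for each query. The total is $\tO(n^{3/2})$.
\end{proof}

\section{LCA for Brooks' Theorem with Small Degrees}\label{sec:small}
To finish the proof of Theorem~\ref{thm:main}, we give an LCA for $\Delta$-coloring with $\poly(\Delta,\log n)$ probes, where $\Delta\ge3$ and $G$ has no $K_{\Delta+1}$. The construction and the expansion argument adapt the distributed algorithm of Ghaffari, Hirvonen, Kuhn and Maus~\cite{GHKM}. We use two standard facts.

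\begin{fact}[\cite{ERT}]\label{fact:ert}
Suppose each vertex of a connected graph has a list of size at least its degree. Then the graph can be colored from the lists, unless every list has size exactly the degree and every biconnected component is a clique or an odd cycle.
\end{fact}
\begin{fact}[Shattering; see \cite{BEPS,CFGUZ}]\label{fact:shatter}
Let $c\ge1$ be constant. Suppose each vertex is bad with probability at most $\Delta^{-9c}$, and this event depends only on independent choices made within distance $c$. Then w.h.p.\ every component of bad vertices has size $\Delta^{O(c)}\log n$.
\end{fact}

\paragraph{The construction}
Let $R\equiv1\pmod4$ be a large constant. A \emph{gadget} is a vertex of degree less than $\Delta$, or the vertex set of an even cycle of length at most $10R$ that does not span a clique. Among the vertices at distance more than $R+2$ from all gadgets, fix a maximal set of \emph{centers} at pairwise distance more than $20$.

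Each center $z$ independently picks a uniform triple $(h,x,y)$, where the \emph{hub} $h$ is $z$ or a neighbor of $z$, and $x,y$ are non-adjacent neighbors of $h$. Give the \emph{couple} $x,y$ color $1$, and let $F$ be the union of all couples. Different couples are at distance at least $17$, and $F$ is at distance more than $R$ from all gadgets.

The \emph{sinks} are the hubs and the members of a maximal family of disjoint, mutually non-adjacent gadgets. Every vertex of a gadget is within distance $5R+1$ of a sink in $G-F$. A vertex outside $F$ is \emph{safe} if it is within distance $10R$ of a sink in $G-F$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:bad}
Each vertex $v$ is bad with probability at most $\exp(-\Delta^{R/8-40})$.
\end{lemma}
\begin{proof}
If $v$ is within distance $R$ of a gadget, it is safe. Otherwise, consider a BFS tree from $v$. Down to depth $R$, all degrees equal $\Delta$, and all even cycles of length at most $10R$ span cliques.

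\paragraph{Expansion}
Closing even cycles with tree paths gives three properties.
\begin{compactenum}[(a)]
\item A non-root vertex has only one neighbor at the previous depth. Otherwise some even cycle would contain vertices whose depths differ by two.
\item If $u$ has two neighbors $w,w'$ at its own depth, then they are adjacent siblings of $u$. To see this, close the path $w,u,w'$ with the tree path from $w'$ to $w$, and use (a).
\item If $u$ has a neighbor $w$ at its own depth, then every same-depth neighbor $w'$ of a child $u'$ of $u$ is also a child of $u$. Otherwise the path $w,u,u',w'$ and the tree path from $w'$ to $w$ form an even cycle. Then $u$ is adjacent to $w'$, contrary to (a).
\end{compactenum}
Since there is no $K_{\Delta+1}$, (b) shows that every vertex of depth less than $R$ has a child. If a non-root vertex of depth at most $R-2$ has $m\le\Delta-2$ children, then by (c) each of them has at least $\Delta-m$ children. So every non-root vertex of depth at most $R-2$ has at least $\Delta-1$ grandchildren.

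Call a center \emph{old} if it is within distance $R-30$ of $v$, and \emph{new} otherwise. Reveal the couples of the old centers, and let $F'$ be their union. We may assume $v\notin F'$. A vertex is \emph{clean} if neither it nor any descendant within four levels lies in $F'$.

A ball of radius $8$ meets at most one couple. So one of the $\Delta\ge3$ children of $v$ is clean. Likewise, a clean vertex of depth between $1$ and $R-4$ has at least $(\Delta-1)^2-2\ge\sqrt\Delta$ clean descendants four levels down. Hence at least $\Delta^{(R-1)/8}$ vertices $u$ of depth $R$ have tree paths that avoid $F'$.

\paragraph{Many independent chances}
Extend the tree path to each such $u$ as follows. If there is a center within distance $20$ of $u$, append a shortest path to it. This center is new, and the path avoids $F'$. Otherwise, by maximality, $u$ is within distance $R+2$ of a gadget. Append a shortest path to the gadget, which stays at distance more than $2$ from every center.

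If one of these walks never comes within distance $2$ of a new center, it avoids $F$ and ends at a gadget, so $v$ is safe. Otherwise, on each walk let $w_2$ be the first vertex at distance $2$ from a new center $z$, and let $w_1$ be a common neighbor of $w_2$ and $z$. The center $z$ is within distance $34$ of $u$, so at least $\Delta^{(R-1)/8-35}$ different centers arise.

Each of them has a triple that makes $v$ safe. If $z$ has two non-adjacent neighbors other than $w_1$, take these as the couple and $z$ as the hub. Otherwise $(N(z)\cup\{z\})\setminus\{w_1\}$ is a clique of size $\Delta$. The only neighbor of $w_1$ in it is $z$, since another would create a $K_{\Delta+1}$ or a gadget on four vertices. Then take $w_1$ as the hub, and let the couple consist of $z$ and a neighbor of $w_1$ other than $z$ and $w_2$.

In both cases the walk to $w_2$, continued to the hub, avoids every couple. Each center picks its designated triple independently with probability at least $\Delta^{-4}$, which gives the bound.
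\end{proof}

\begin{lemma}\label{lem:comp}
The coloring of $F$ extends to every component $Z$ of bad vertices.
\end{lemma}
\begin{proof}
Suppose not, and apply Fact~\ref{fact:ert} to $G[Z]$ with the lists of available colors. Then every vertex of $Z$ has degree $\Delta$, has all its neighbors in $Z\cup F$, and has at most one neighbor in $F$.

Take a biconnected component $A$ of $G[Z]$ that contains at most one cut vertex. It is a clique or an odd cycle, and it is not $K_{\Delta+1}$. So each of its non-cut vertices has $\Delta-1$ neighbors in $A$ and one in $F$. These vertices induce a connected graph, so their neighbors in $F$ lie in one couple $x,y$. Its hub $h$ is not in $Z$.

Take a path $u,u'',u'$ in $A$ whose ends are not cut vertices. If $u$ and $u'$ see different members of the couple, say $x$ and $y$, then $h,x,u,u'',u',y$ is a $6$-cycle that spans no clique. If both see $x$, consider the $4$-cycle $x,u,u'',u'$. When $A$ is an odd cycle of length at least five, $u$ and $u'$ are non-adjacent. When $A$ is a clique, it has size $\Delta$, so we can choose $u''$ non-adjacent to $x$. In every case a gadget meets $F$, which is a contradiction.
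\end{proof}

\paragraph{Putting everything together}
First color each bad component by exhaustive search. Next color the safe vertices at distance $i$ from the sinks in $G-F$, for $i=10R,\dots,1$. Each of them still has an uncolored neighbor at distance $i-1$, so each layer is a $(\deg+1)$-list coloring instance. Finally color the sinks, which are mutually non-adjacent. A hub has two neighbors of the same color, and gadgets are colorable by Fact~\ref{fact:ert}.

The centers and the chosen gadgets are maximal independent sets in auxiliary graphs of degree $\Delta^{O(1)}$, whose neighbor lists can be found by exploring $G$ to constant depth. Fact~\ref{fact:mis} computes them, and it also colors the layers. For large $R$, the bound of Lemma~\ref{lem:bad} is at most $\Delta^{-99R}$ for all $\Delta\ge3$. By Fact~\ref{fact:shatter} with $c=11R$, the bad components then have size $\Delta^{O(1)}\log n$. There are $O(1)$ stages, each making $\poly(\Delta,\log n)$ calls to the earlier ones. This completes the proof of Theorem~\ref{thm:main}.\qed

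\section{Lower Bounds}\label{sec:lb}
\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $T$ be the probe complexity.

\textbf{(i)} Let $G_0$ consist of two copies of $K_{q+1}$ and isolated vertices. Choose a uniform ordered edge $(x,y)$ in the first copy and $(x',y')$ in the second. Obtain $G$ by replacing them with $xx'$ and $yy'$ at the same list positions. This graph is $q$-colorable: give $x,y$ color $1$, give $x',y'$ color $2$, and use each remaining color once in each copy. Any fixed probe has different answers in $G$ and $G_0$ with probability at most $2/(q(q+1))$.

Fix the tape and run all queries on $G_0$. Assign color $1$ to any query that gives no color in $[q]$ within $T$ probes. Two vertices $u,w$ of the first copy get the same color. With probability at least $1-2(2T+1)/(q(q+1))$, both runs are unchanged on $G$ and $uw$ is still an edge. The LCA then fails. Averaging over the tape gives $T=\Omega(q^2)$.

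\textbf{(ii)} We use the gadget of~\cite{EHK}, which also underlies the distributed lower bound of~\cite{BE}. Let $k=\Delta-q$. A \emph{supervertex} is an independent set of size $k+2$, completely joined to a clique of size $q-1$. In every $q$-coloring the independent set is monochromatic. It can accept $(k+1)(k+2)\ge2\Delta$ further edges without exceeding degree $\Delta$. To \emph{link} two supervertices, add a new $(q-1)$-clique and join each of its vertices to one vertex of each independent set. This forces the two sets to have the same color.

Given bits $\beta_1,\dots,\beta_m$, take supervertices $U_i,U_i'$ for $0\le i\le m$, and put one edge between the independent sets of $U_0$ and $U_0'$. If $\beta_i=0$, link $U_{i-1}$ to $U_i$ and $U'_{i-1}$ to $U'_i$. If $\beta_i=1$, link them crosswise. The graph is $q$-colorable, has maximum degree $\Delta$, and has at most $4\Delta(m+1)$ vertices. Take $m=\lfloor n/(4\Delta)\rfloor-1$ and pad with isolated vertices.

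With fixed list positions, the answer to each probe depends on at most one bit. The independent sets of $U_0$ and $U_m$ have the same color exactly when $\sum_i\beta_i$ is even. Two queries therefore compute the parity of $m$ bits with probability at least $2/3$ while reading at most $2T$ of them. On uniform bits this is impossible unless $2T\ge m$.
\end{proof}

\paragraph{Why Theorem~\ref{thm:avg} is stated on average}
Let $\Delta$ be even, and consider a fictitious oracle on $\Delta+2$ vertices. It reports every degree as $\Delta$, omits one other vertex from each neighbor list, and declares all pairs adjacent. Compare it with $K_{\Delta+2}$ minus a random perfect matching, where in each list the omitted vertex replaces the matched one. Each probe distinguishes the two with probability at most $1/(\Delta+1)$. The argument of part (i) then shows that $(\Delta+1)$-coloring needs $\Omega(\Delta)$ probes in the worst case.

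\begin{thebibliography}{99}\small
\bibitem{ARVX} N. Alon, R. Rubinfeld, S. Vardi, N. Xie. Space-efficient local computation algorithms. SODA 2012.
\bibitem{ACLP} R. Arviv, L. Chung, R. Levi, E. Pyne. Improved local computation algorithms for constructing spanners. arXiv:2105.04847.
\bibitem{ACK} S. Assadi, Y. Chen, S. Khanna. Sublinear algorithms for $(\Delta+1)$ vertex coloring. SODA 2019.
\bibitem{AKM} S. Assadi, P. Kumar, P. Mittal. Brooks' theorem in graph streams: a single-pass semi-streaming algorithm for $\Delta$-coloring. STOC 2022.
\bibitem{AY} S. Assadi, H. Yazdanyar. Simple sublinear algorithms for $(\Delta+1)$ vertex coloring via asymmetric palette sparsification. arXiv:2502.17629.
\bibitem{BE} \'E. Bamas, L. Esperet. Distributed coloring of graphs with an optimal number of colors. STACS 2019.
\bibitem{BEPS} L. Barenboim, M. Elkin, S. Pettie, J. Schneider. The locality of distributed symmetry breaking. J. ACM, 2016.
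\bibitem{Bro} R. L. Brooks. On colouring the nodes of a network. Proc. Cambridge Philos. Soc., 1941.
\bibitem{CFGUZ} Y.-J. Chang, M. Fischer, M. Ghaffari, J. Uitto, Y. Zheng. The complexity of $(\Delta+1)$ coloring in congested clique, massively parallel computation, and centralized local computation. PODC 2019.
\bibitem{DR} D. Dubhashi, D. Ranjan. Balls and bins: a study in negative dependence. Random Struct. Algorithms, 1998.
\bibitem{EPS} M. Elkin, S. Pettie, H.-H. Su. $(2\Delta-1)$-edge-coloring is much easier than maximal matching in the distributed setting. SODA 2015.
\bibitem{EHK} T. Emden-Weinert, S. Hougardy, B. Kreuter. Uniquely colourable graphs and the hardness of colouring graphs of large girth. Combin. Probab. Comput., 1998.
\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin, H. Taylor. Choosability in graphs. Congr. Numer. 26, 1980.
\bibitem{FHM} M. Fischer, M. M. Halld\'orsson, Y. Maus. Fast distributed Brooks' theorem. SODA 2023.
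\bibitem{FH} M. Flin, M. M. Halld\'orsson. Beyond Brooks: $(\Delta-1)$-coloring in semi-streaming. arXiv:2605.07774.
\bibitem{FHJM} M. Flin, M. M. Halld\'orsson, M. Jakob, Y. Maus. Sublogarithmic distributed vertex coloring with optimal number of colors. arXiv:2603.28637.
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks, S. Srinivasan. A tail bound for read-$k$ families of functions. Random Struct. Algorithms, 2015.
\bibitem{Gha} M. Ghaffari. Local computation of maximal independent set. FOCS 2022.
\bibitem{GHKM} M. Ghaffari, J. Hirvonen, F. Kuhn, Y. Maus. Improved distributed $\Delta$-coloring. PODC 2018.
\bibitem{HSS} D. G. Harris, J. Schneider, H.-H. Su. Distributed $(\Delta+1)$-coloring in sublogarithmic rounds. J. ACM, 2018.
\bibitem{MR} M. Molloy, B. Reed. Colouring graphs when the number of colours is almost the maximum degree. J. Combin. Theory Ser. B, 2014.
\bibitem{PRVY} M. Parter, R. Rubinfeld, A. Vakilian, A. Yodpinyanee. Local computation algorithms for spanners. ITCS 2019; arXiv:1902.08266.
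\bibitem{Reed} B. Reed. $\omega$, $\Delta$, and $\chi$. J. Graph Theory, 1998.
\bibitem{RTVX} R. Rubinfeld, G. Tamir, S. Vardi, N. Xie. Fast local computation algorithms. ICS 2011.
\bibitem{YYI} Y. Yoshida, M. Yamamoto, H. Ito. An improved constant-time approximation algorithm for maximum matchings. STOC 2009.
\end{thebibliography}
\end{document}
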